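\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\ged}{\mathsf{ged}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Vr}{V^{\mathrm r}}
\newcommand{\Vc}{V^{\mathrm c}}
\newcommand{\reals}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Time Warping and Geometric Edit Distance:\\
Shaving a Logarithm, and a Quadratic Barrier in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Dynamic Time Warping (DTW) and Geometric Edit Distance (GED) compare two sequences of points by aligning them so as to minimize a sum of distances. For two sequences of $n$ points on the real line, the best known running time for either measure has been the $O(n^2/\log\log n)$ bound of Gold and Sharir, which also holds for polyhedral metrics in any fixed dimension.

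We give deterministic algorithms that run in $O(n^2\log\log n/\log n)$ time, for the same inputs and in the same model of computation. We also show that these results cannot be extended to the Euclidean metric. In the Euclidean plane, every algebraic computation tree for DTW or GED has depth $\Omega(n^2)$, even if it may take square roots. This lower bound is unconditional, and it matches the classical dynamic programs.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW) and Geometric Edit Distance (GED) are standard ways to quantify the resemblance of two time series or trajectories. Each can be computed in quadratic time by a short dynamic program, which for DTW dates from 1968~\cite{Vin68}. Gold and Sharir~\cite{GS18} were the first to beat this bound for real-valued inputs. They saved a factor of $\log\log n$ for points on a line, and more generally under any polyhedral metric.

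In this paper we increase the saving from $\log\log n$ to $\log n/\log\log n$. We then prove that under the Euclidean metric in the plane, an exact algebraic algorithm can save only a constant factor.

\subsection{Problem Statements}

The input consists of sequences $A=(p_1,\dots,p_n)$ and $B=(q_1,\dots,q_m)$ in a metric space with distance function $\dist$. A \emph{coupling} is a list of index pairs that begins with $(1,1)$, ends with $(n,m)$, and in each step increases one index or both indices by one. The DTW-distance is
\[
\dtw(A,B)=\min_{\text{couplings }C}\ \sum_{(i,j)\in C}\dist(p_i,q_j).
\]
A \emph{monotone matching} is a set of index pairs that can be listed so that both indices strictly increase. Given a gap penalty $\rho\in\reals$, the GED is
\[
\ged(A,B)=\min_{\text{monotone matchings }\mathcal M}\Bigl\{\rho\,(n+m-2|\mathcal M|)+\sum_{(i,j)\in\mathcal M}\dist(p_i,q_j)\Bigr\}.
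\]
A coupling or matching that attains the minimum is \emph{optimal}. A metric on $\reals^d$ is \emph{polyhedral} if it comes from a norm whose unit ball is a polytope with a constant number of facets, such as $L_1$ or $L_\infty$.

\section{Summary of Our Results and Related Works}

\paragraph{Prior Results.}
To our knowledge, the $O(n^2/\log\log n)$ bound of~\cite{GS18} has not been improved for general inputs. Faster exact algorithms for DTW are known when the distance is small~\cite{Kus19,BGK26} and when the sequences have few runs~\cite{BGMW23}. The Strong Exponential Time Hypothesis excludes a running time of $n^{2-\Omega(1)}$, even on the line~\cite{BK15}; see also~\cite{ABV15}. For closely related problems, saving a large enough power of $\log n$ would imply new circuit lower bounds~\cite{AHVW16}.

Logarithmic savings are known for several relatives of DTW and GED. For string edit distance they go back to Masek and Paterson~\cite{MP80}. Crochemore, Landau and Ziv-Ukelson~\cite{CLZ03} obtained $O(n^2/\log n)$ time with real scores, but over a constant-size alphabet. For the Fr\'echet distance, following Cheng and Huang~\cite{CH25}, Chan and Hair~\cite{CH26} recently saved two logarithmic factors, up to powers of $\log\log n$. That distance is a bottleneck measure, so the entries of its dynamic programming table can be replaced by short ranks. The entries for DTW and GED are long sums of real numbers.

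\paragraph{Our Results and Related Works.}
We state the results for $m=n$; unequal lengths are discussed at the end of Section~\ref{sec:poly}.

\begin{theorem}\label{thm:line}
For two sequences $A,B$ of $n$ points in $\reals$, a deterministic algorithm computes $\dtw(A,B)$ with an optimal coupling, or $\ged(A,B)$ with an optimal matching, in $O(n^2\log\log n/\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:poly}
The bound of Theorem~\ref{thm:line} holds for sequences in $\reals^d$, for every fixed $d$ and every fixed polyhedral metric.
\end{theorem}

We keep the two-stage framework of Gold and Sharir. The table is cut into $g\times g$ boxes. The first stage finds the shortest paths across every box, using Fredman's trick~\cite{Fre76} to split the cost of a path into a row part and a column part. The second stage crosses each box in $O(g)$ time by searching a totally monotone matrix, as is also done in~\cite{CLZ03}. In~\cite{GS18} the first stage uses dominance reporting in dimension $2^{\Theta(g)}$, which limits $g$ to $O(\log\log n)$.

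Our first stage is new, and allows $g=\Theta(\log n/\log\log n)$. It groups the blocks of $B$ into clusters, and for each block of $A$ it runs one shortest-path computation per cluster, deciding comparisons by majority. Outvoted blocks are treated individually, and the clusters are refined when there are many of them. A lattice-point count shows that there are few clusters. This count adapts Chow's argument for threshold functions~\cite{Chow61}; similar counts appear in parametric alignment and inference~\cite{PS04,EW07}. The majority votes are analyzed as in the halving algorithm of online learning~\cite{Lit88}. Bounding the number of combinatorial types of a box is also central to~\cite{CH25,CH26}, and~\cite{CH26} likewise treats a few exceptional boxes by brute force.

Our last result shows that Theorem~\ref{thm:poly}, and even its counterpart in~\cite{GS18}, has no Euclidean analogue.

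\begin{theorem}\label{thm:lower}
Every algebraic computation tree, with operations $+,-,\times,/,\sqrt{\ }$ and arbitrary real constants, that computes $\dtw(A,B)$ for all pairs of $n$-point sequences in the Euclidean plane has depth at least $n^2/16-O(n)$. The same holds for $\ged(A,B)$ with $\rho=2$.
\end{theorem}

Thus both problems have complexity $\Theta(n^2)$ in this model. The theorem covers deterministic exact algorithms on a Real RAM without a floor operation. It makes no claim about randomized, approximate or bounded-precision algorithms. The proof combines the study of leading terms at infinitesimal inputs, as in the work of Grigoriev, Karpinski, Smolensky and Vorobjov~\cite{GKS96,GKV97}, with B\'ezout's inequality, as in Strassen's degree bound~\cite{Str73}.

Section~\ref{sec:dtw} presents the algorithm for DTW, Section~\ref{sec:ged} applies it to GED, and Section~\ref{sec:lower} proves the lower bound.

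\section{Preliminaries, Tools, and the Quadratic Time Algorithm}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and logarithms are to base $2$. Our algorithms use the model of~\cite{GS18}: a word RAM with $O(\log n)$-bit words and additional real registers, whose contents can only be added, subtracted and compared.

\begin{lemma}[Aggarwal et al.~\cite{SMAWK}]\label{lem:smawk}
Let $T$ be an $N\times N$ matrix over a totally ordered set, whose entries can be evaluated and compared in constant time. Suppose that $T$ is totally monotone, that is, for all $w<w'$ and $v<v'$,
\[
T[w,v']<T[w,v]\ \Longrightarrow\ T[w',v']<T[w',v].
\]
Then the leftmost minima of all the rows can be found in $O(N)$ time.
\end{lemma}

The next lemma is the counting tool. Its bound does not depend on the lengths of the lists, which in our application are exponential.

\begin{lemma}\label{lem:chow}
Let $\mathcal F_1,\dots,\mathcal F_t$ be nonempty finite lists of affine functions on $\reals^D$, all with gradients in $\{-g,\dots,g\}^D$. For $y\in\reals^D$, select from each list the first member that has minimum value at $y$. As $y$ varies, at most $(2tg+1)^D$ different selections occur.
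\end{lemma}

\begin{proof}
It suffices to show that a selection is determined by the sum of its gradients, which lies in $\{-tg,\dots,tg\}^D$. Let $(f_k)$ and $(f'_k)$ be the selections at $y$ and $y'$, and suppose their gradient sums agree. Then $\sum_k(f'_k-f_k)$ is a constant function. Each summand is nonnegative at $y$ and nonpositive at $y'$. Hence the constant is zero, and every summand vanishes at both points. So $f_k$ and $f'_k$ are both minimal at $y$ and at $y'$. Each of them is the first minimal member at one of these points, so they are the same member of $\mathcal F_k$.
\end{proof}

\subsubsection*{The Quadratic Time Algorithm}

The \emph{grid of size $n$} is the directed graph on $\{0,\dots,n\}^2$ in which $(\ell,m)$ has incoming edges from $(\ell-1,m)$, $(\ell,m-1)$ and $(\ell-1,m-1)$, whenever these vertices exist. We say that these edges have \emph{directions} $1$, $2$ and $3$. We draw row $0$ at the bottom and column $0$ on the left. Given real edge weights, let $M[u]$ be the weight of a shortest path from $(0,0)$ to $u$. The classical algorithm evaluates
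\begin{equation}\label{eq:dp}
M[u]=\min_{u'\to u}\bigl\{M[u']+\operatorname{weight}(u'\to u)\bigr\}
\end{equation}
row by row. For DTW, take the grid of size $n-1$, and give every edge entering $(\ell,m)$ the weight $\dist(p_{\ell+1},q_{m+1})$. Paths between the two extreme corners correspond to couplings, and $\dtw(A,B)=\dist(p_1,q_1)+M[n-1,n-1]$.

We call the weights \emph{$\kappa$-separable} if we are given reals $a_\ell^{\theta,k}$ and $b_m^{\theta,k}$, for $\theta\in[3]$ and $k\in[\kappa]$, such that the edge of direction $\theta$ entering $(\ell,m)$ has weight
\[
\max_{k\in[\kappa]}\bigl(a_\ell^{\theta,k}+b_m^{\theta,k}\bigr).
\]
Since $|p-q|=\max\{p-q,\,-p+q\}$, the weights for DTW on the line are $2$-separable.

\section{Dynamic Time Warping in $O(n^2\log\log n/\log n)$ Time}\label{sec:dtw}

The DTW part of Theorem~\ref{thm:line} is the case $\kappa=2$ of the following statement. No general position assumption is needed.

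\begin{proposition}\label{prop:grid}
For every fixed $\kappa$, a shortest path from $(0,0)$ to $(n,n)$ in a grid with $\kappa$-separable weights can be computed deterministically in $O(n^2\log\log n/\log n)$ time.
\end{proposition}

Throughout this section, hidden constants may depend on $\kappa$, and $n$ is sufficiently large.

\subsection*{Preparations}

Let $g=\Theta(\log n/\log\log n)$ be an integer with $2\le g\le\log n$, to be fixed below. Note that $2^{O(g)}=n^{o(1)}$. Put $s=\lfloor n/g\rfloor$. For $i,j\in[s]$, the \emph{box} $G_{i,j}$ is the subgrid on rows $(i-1)g,\dots,ig$ and columns $(j-1)g,\dots,jg$. We identify each box with the grid of size $g$. Let $L$ be the set of vertices on its left and bottom sides, and $R$ the set of vertices on its top and right sides. A pair $(v,w)\in L\times R$ is \emph{admissible} if $w$ is reachable from $v$.

The \emph{block} $A_i$ is the vector of all the numbers $a_\ell^{\theta,k}$ in the rows of $G_{i,j}$. The block $B_j$ is the vector of all the numbers $b_m^{\theta,k}$ in its columns. Both lie in $\reals^D$, where $D=3\kappa(g+1)$, and together they determine the weights in the box.

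A \emph{labeled path} is a directed path in the grid of size $g$, possibly without edges, with a label $k\in[\kappa]$ on each edge. We encode it by its first vertex and its sequence of directions and labels. The code has $O(g)$ bits, so it fits in a word, and an edge can be appended in constant time. The \emph{cost} of a labeled path $P$ in $G_{i,j}$ is the sum over its edges of the terms $a_\ell^{\theta,k}+b_m^{\theta,k}$ named by the labels. Thus
\begin{equation}\label{eq:split}
\cost_{i,j}(P)=\Vr_i(P)+\Vc_j(P),
\end{equation}
where $\Vr_i(P)$ is the sum of the $a$-terms and $\Vc_j(P)$ is the sum of the $b$-terms. The latter is a linear function of $B_j$ with coefficients in $\{0,\dots,g\}$. We tabulate all the values $\Vr_i(P)$ and $\Vc_j(P)$ in $s\,2^{O(g)}=n^{1+o(1)}$ time.

A \emph{test} is an ordered pair $(P,P')$ of labeled paths. Its \emph{answer} in $G_{i,j}$ is ``yes'' if $\cost_{i,j}(P)<\cost_{i,j}(P')$, and ``no'' otherwise. By Fredman's trick, the answer is ``yes'' exactly when
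\begin{equation}\label{eq:fredman}
\Vc_j(P)-\Vc_j(P')<\Vr_i(P')-\Vr_i(P).
\end{equation}
We call the left-hand side the \emph{key} of $j$ for this test. It does not depend on $i$.

\paragraph{Solving a Single Box.}
The following procedure $\Pi$ finds shortest paths in a box, and accesses the weights only through tests.
\begin{enumerate}
\item For each edge, scan the labels $1,\dots,\kappa$ in order. Start with the first, and replace the current label whenever the new one has strictly larger cost.
\item For each $v\in L$, let $P_{v,v}$ be the path with no edges at $v$. Visit the other vertices $u$ reachable from $v$, row by row from left to right. Scan, in order of direction, the edges $u'\to u$ with $u'$ reachable from $v$. Each such edge, with its label from Step~1, extends $P_{v,u'}$ to a candidate for $P_{v,u}$. Start with the first candidate, and replace the current one whenever the new one is strictly cheaper.
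\end{enumerate}
After Step~1 the cost of each edge equals its weight, so $P_{v,u}$ is a shortest path from $v$ to $u$ and its cost is its weight. The output of $\Pi$ is the table of the paths $P_{v,w}$ for all admissible pairs. The procedure makes $O(g^3)$ tests and takes $O(g^3)$ time, and this remains true if its tests are answered arbitrarily.

For $x,y\in\reals^D$, the \emph{signature} $\sigma(x,y)$ is the sequence of answers that $\Pi$ receives on the box with blocks $x$ and $y$. The signature determines the output table.

\begin{lemma}\label{lem:count}
There is a constant $c\ge1$, depending only on $\kappa$, with the following property. For every $r\ge1$ and all $x_1,\dots,x_r\in\reals^D$, the tuple $\bigl(\sigma(x_1,y),\dots,\sigma(x_r,y)\bigr)$ takes at most $(rg)^{cg}$ values as $y$ ranges over $\reals^D$.
\end{lemma}

\begin{proof}
In each of the $r$ boxes, the cost of a labeled path is an affine function of $y$ with gradient in $\{0,\dots,g\}^D$.

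For each box, each edge and each $k\in[\kappa]$, list the negated costs of that edge with labels $1,\dots,k$. Step~1 switches to label $k\ge2$ exactly when the first minimum of this list is its last member. There are $O(rg^2)$ lists. By Lemma~\ref{lem:chow}, the answers in Step~1, over all $r$ boxes, have $(O(rg^3))^D$ joint outcomes.

Fix one of these outcomes, and with it the label of every edge. Consider a box, a source $v$, and an edge $e=(u'\to u)$ scanned for $v$ in Step~2. List the costs of all the paths from $v$ to $u$ whose last edge is $e$ or an edge of smaller direction, placing those that end with $e$ last. When $e$ is scanned, the new candidate is a cheapest path that ends with $e$, and the current candidate is a cheapest one among the other listed paths. So the candidate is replaced exactly when the first minimum of the list belongs to a path that ends with $e$. There are $O(rg^3)$ lists, and Lemma~\ref{lem:chow} gives $(O(rg^4))^D$ joint outcomes for Step~2. Since $D=O(g)$ and $g\ge2$, the product of the two bounds is $(rg)^{O(g)}$.
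\end{proof}

We now fix $g=\lfloor\log n/(10c\log\log n)\rfloor$.

\subsection*{First Stage: Preprocessing}

The goal of this stage is to give every box a pointer to the table that $\Pi$ outputs on it. Most boxes will share their tables.

We maintain a partition of the column-block indices $[s]$ into \emph{clusters}, starting with a single cluster. For each cluster $C$ and each of the $2^{O(g)}$ tests, we keep an array of the members of $C$ sorted by their keys. All the arrays can be built from scratch in $n^{1+o(1)}$ time. By~\eqref{eq:fredman}, for any fixed $i$, the members $j$ that answer ``yes'' in $G_{i,j}$ form a prefix of the array.

For $i=1,\dots,s$ we perform the following \emph{round}, which begins with all the indices unmarked.
\begin{enumerate}
\item[(a)] For each cluster $C$, run $\Pi$ once. When it makes a test, take the member $j^*$ at position $\lceil|C|/2\rceil$ in the array of that test, and supply the answer in $G_{i,j^*}$. \emph{Mark} all the members $j\in C$ whose answer in $G_{i,j}$ is different. They form a prefix or a suffix of the array, so a scan from the appropriate end finds them in constant time each, plus constant overhead. Marked members stay in the arrays.
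\item[(b)] For each unmarked $j$, point $G_{i,j}$ to the table produced for the cluster of $j$. For each marked $j$, run $\Pi$ on $G_{i,j}$ itself.
\item[(c)] If more than $s/g^3$ indices are marked, call the round \emph{heavy}. In this case, split every cluster into classes of indices $j$ with equal signature $\sigma(A_i,B_j)$, and rebuild the arrays.
\end{enumerate}

\begin{lemma}\label{lem:vote}
Consider round $i$, a cluster $C$ at the start of the round, and $j\in C$. If $j$ is not marked, then the answers supplied in the run for $C$ form the signature $\sigma(A_i,B_j)$. If $j$ is marked, then at most $|C|/2$ members $j'$ of $C$ have $\sigma(A_i,B_{j'})=\sigma(A_i,B_j)$.
\end{lemma}

\begin{proof}
Each test made by $\Pi$ is determined by the earlier answers. An unmarked $j$ agrees with every supplied answer, so by induction the run for $C$ coincides with the run on $G_{i,j}$.

Now let $C'\subseteq C$ consist of more than $|C|/2$ members with a common signature. Suppose that the run for $C$ has followed this signature so far. Then all the members of $C'$ give the same answer to its next test. The members of $C$ with that answer form a prefix or a suffix of length more than $|C|/2$, which must contain position $\lceil|C|/2\rceil$. So the run follows the signature for one more step. By induction, no member of $C'$ is ever marked in this round.
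\end{proof}

The first assertion shows that every box receives the correct table, and that all the signatures needed in~(c) are available. The second one controls the running time.

\begin{lemma}\label{lem:time}
The first stage takes $O(n^2/g^2)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vote}, whenever $j$ is marked in a heavy round, the size of its cluster drops by a factor of at least two. Clusters never merge, so this happens at most $\log s$ times for each $j$. Consequently, the number of heavy rounds is at most
\[
\frac{s\log s}{s/g^3}\le\log^4n,
\]
and the number of pairs $(i,j)$ such that $j$ is marked in round $i$ is at most $s\log s+s^2/g^3$.

Two indices lie in the same cluster exactly when their signatures agreed in all the previous heavy rounds. By Lemma~\ref{lem:count}, the number of clusters never exceeds
\[
(g\log^4n)^{cg}\le2^{5cg\log\log n}\le\sqrt n .
\]

The runs in~(a), apart from the marking, therefore take $O(s\sqrt n\,g^3)$ time in total. A marked pair $(i,j)$ is encountered at most once for each of the $O(g^3)$ tests of its cluster's run, and causes one further run of $\Pi$. All the marked pairs together thus cost $O(sg^3\log s+s^2)$ time. Clearing the marks and setting the pointers takes $O(s^2)$ time. In a heavy round, sorting the signatures and rebuilding the arrays takes $n^{1+o(1)}$ time, and there are at most $\log^4n$ such rounds. The total is $O(s^2)+n^{3/2+o(1)}=O(n^2/g^2)$.
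\end{proof}

Let $d_{i,j}(v,w)$ denote the distance from $v$ to $w$ in $G_{i,j}$. For any admissible pair, we can now read $P_{v,w}$ from the table of the box and obtain $d_{i,j}(v,w)$ from~\eqref{eq:split}, in constant time.

\subsection*{Second Stage: Dynamic Programming on the Box Boundaries}

This stage follows~\cite{GS18}. We give the details, including the treatment of ties and of pairs that are not admissible.

We compute $M$ on row $0$ and column $0$ directly, and then visit the boxes row by row, from left to right. On reaching $G_{i,j}$ we know $M$ on its boundary $L$. Write $d=d_{i,j}$. A path from the origin to $w\in R$ first meets the box at a vertex of $L$, and stays in the box from then on. Hence
\begin{equation}\label{eq:box}
M[w]=\min\bigl\{M[v]+d(v,w)\ :\ (v,w)\text{ is admissible}\bigr\}.
\end{equation}

Identify a vertex of $L$ or of $R$ having local coordinates $(\ell,m)$ with the integer $m-\ell$. This numbers each of $L$ and $R$ by $-g,\dots,g$, from the top-left corner to the bottom-right corner. With this numbering, $(v,w)$ is admissible exactly when $|v-w|\le g$. Define a matrix of lexicographically ordered pairs by
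\[
T[w,v]=\begin{cases}
\bigl(0,\ M[v]+d(v,w)\bigr)&\text{if }|v-w|\le g,\\
(1,\,-v)&\text{if }v<w-g,\\
(2,\,v)&\text{if }v>w+g.
\end{cases}
\]
The minimum of row $w$ gives the value~\eqref{eq:box}.

\begin{lemma}\label{lem:monge}
The matrix $T$ is totally monotone.
\end{lemma}

\begin{proof}
Let $v<v'$ and $w<w'$, and assume $T[w,v']<T[w,v]$. Then $v'\le w+g$, since otherwise $T[w,v']=(2,v')$ would exceed every entry to its left. In particular $v'\le w'+g$. If $v<w'-g$, then $T[w',v]=(1,-v)$, while $T[w',v']$ is either $(1,-v')$ or has first component $0$, and we are done.

Otherwise $w'-g\le v<v'\le w+g$, and all four pairs are admissible. The box is a plane graph, and $v,v',w',w$ occur in this cyclic order on its outer boundary. Hence shortest paths from $v$ to $w'$ and from $v'$ to $w$ share a vertex. Exchanging their portions after that vertex gives
\[
d(v,w)+d(v',w')\le d(v,w')+d(v',w).
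\]
Adding this to $M[v']+d(v',w)<M[v]+d(v,w)$ yields $M[v']+d(v',w')<M[v]+d(v,w')$.
\end{proof}

By Lemma~\ref{lem:smawk}, each box is processed in $O(g)$ time, for a total of $O(s^2g)=O(n^2/g)$. The $O(ng)$ vertices beyond row $sg$ or column $sg$ are then handled by~\eqref{eq:dp}.

To recover a shortest path, we record for each box and each $w\in R\setminus L$ the path $P_{v,w}$ that attains~\eqref{eq:box}. For vertices handled by~\eqref{eq:dp} we record the best incoming edge. Every vertex on a box boundary, outside row $0$ and column $0$, lies in $R\setminus L$ for exactly one box. So these records can be followed from $(n,n)$ back to the origin in $O(n)$ time.

The two stages take $O(n^2/g)=O(n^2\log\log n/\log n)$ time. This proves Proposition~\ref{prop:grid}, and Theorem~\ref{thm:line} for DTW. \qed

\subsection{Extension to Polyhedral Metrics}\label{sec:poly}

Write the unit ball of the norm as $\{x:\langle h_k,x\rangle\le1\text{ for all }k\in[\kappa]\}$. Then
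\[
\dist(p,q)=\max_{k\in[\kappa]}\bigl(\langle h_k,p\rangle-\langle h_k,q\rangle\bigr),
\]
so the DTW weights are $\kappa$-separable. We assume, as is implicit in~\cite{GS18}, that the fixed linear forms $\langle h_k,\cdot\rangle$ can be evaluated in constant time. They are evaluated only $O(n)$ times, and for $L_1$ and $L_\infty$ this takes only additions and subtractions. Proposition~\ref{prop:grid} now gives Theorem~\ref{thm:poly} for DTW.

The algorithm works for arbitrary given values of $M$ on the left and bottom sides of the grid, and it computes $M$ on the top and right sides. For sequences of lengths $m\le n$, we can therefore cover the grid by $O(n/m)$ squares, padding the last one, and process them in order. This takes $O(mn\log\log m/\log m)$ time.

\section{Geometric Edit Distance in $O(n^2\log\log n/\log n)$ Time}\label{sec:ged}

Take the grid of size $n$. Give the diagonal edge entering $(\ell,m)$ the weight $\dist(p_\ell,q_m)$, and give every other edge the weight $\rho$. The heads of the diagonal edges of a path from $(0,0)$ to $(n,n)$ form a monotone matching $\mathcal M$, and the path has $2n-2|\mathcal M|$ other edges. Its weight is thus the cost of $\mathcal M$. Every monotone matching arises in this way, so $\ged(A,B)=M[n,n]$, and a shortest path gives an optimal matching.

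The diagonal weights are $\kappa$-separable as in Section~\ref{sec:poly}. For $\theta\in\{1,2\}$ we set $a_\ell^{\theta,k}=\rho$ and $b_m^{\theta,k}=0$. Proposition~\ref{prop:grid} applies, which completes the proofs of Theorems~\ref{thm:line} and~\ref{thm:poly}. \qed

\medskip
The same argument allows every input point to have its own real gap penalty, since these weights are separable too.

\section{A Quadratic Lower Bound for the Euclidean Metric}\label{sec:lower}

An \emph{algebraic computation tree}~\cite{BO83} is a finite rooted tree with three kinds of nodes. A computation node creates a value, either a real constant or the result of applying $+,-,\times,/$ or $\sqrt{\ }$ to inputs and earlier values. A branching node tests whether an input or an earlier value is negative, zero or positive. A leaf outputs one such value. On valid inputs the tree never divides by zero or takes the root of a negative number. For each input size, a deterministic Real RAM algorithm that does not convert reals to integers unfolds into such a tree, whose depth is at most proportional to the running time.

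An optimal coupling involves only $O(n)$ square roots, so the algebraic degree of the output alone gives no more than a linear bound. We construct instances in which $\Theta(n)$ couplings are almost tied, and show that the tree must pay for the joint degree of all their costs.

\subsection*{Preparations}

\begin{lemma}\label{lem:orthant}
Let $F$ be a subfield of $\reals$, and let $c_1,\dots,c_m\in\reals$ be algebraic over $F$. Suppose that a tree with constants in $F$ outputs
\[
\min\{0,\ x_1-c_1,\ \dots,\ x_m-c_m\}
\]
for every $x$ in some open cube centered at $c=(c_1,\dots,c_m)$. Then its depth is at least $\log\,[F(c):F]$.
\end{lemma}

\begin{proof}
Order $\mathbb Q^m$ lexicographically. Let $\mathbb H$ be the field of Hahn series $f=\sum_{\gamma\in\mathbb Q^m}f_\gamma\tau^\gamma$, with real coefficients and well-ordered support. For $f\ne0$, the valuation $\nu(f)$ is the least exponent in the support, and the sign of $f$ is the sign of the corresponding \emph{leading} coefficient. Valuations add under multiplication, and a nonempty finite sum of nonzero elements with distinct valuations is nonzero. The field $\mathbb H$ is real closed (see~\cite[Chapter~3]{ADH17}). The correctness of the tree on the cube is a first-order statement with real parameters. By Tarski's transfer principle, it also holds for inputs in the cube over $\mathbb H$.

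Let $e_k$ be the $k$th unit vector and let $\eps_k=\tau^{e_k}$, a positive infinitesimal. Run the tree on the input $x$ with $x_k=c_k+\eps_k$. The output is $0$. Let $z=(z_1,\dots,z_{m+t})$ consist of the $m$ inputs, followed by the values created at the $t$ computation nodes on the path. We show that $2^t\ge[F(c):F]$.

\medskip\noindent\emph{Step 1: The valuations of the nonzero $z_i$ span $\mathbb Q^m$.}
Otherwise they are all orthogonal to a nonzero integer vector $u$, which we may take to have an odd coordinate $u_k$. The set $\Gamma=\{\gamma\in\mathbb Q^m:\langle u,\gamma\rangle\in\mathbb Z\}$ is a group, and the series supported in $\Gamma$ form a subfield $\mathbb H_\Gamma$ that contains $\reals$ and the inputs.

By induction, all the $z_i$ lie in $\mathbb H_\Gamma$. Only square roots need checking. A positive $z_i\in\mathbb H_\Gamma$ has the form $\lambda\tau^\gamma(1+h)$, where $\lambda>0$ is real, $\langle u,\gamma\rangle=0$, and $h\in\mathbb H_\Gamma$ is infinitesimal. Its root $\sqrt\lambda\,\tau^{\gamma/2}\sum_{j\ge0}\binom{1/2}{j}h^j$ is again supported in $\Gamma$.

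The map
\[
\phi\Bigl(\sum_\gamma f_\gamma\tau^\gamma\Bigr)=\sum_\gamma(-1)^{\langle u,\gamma\rangle}f_\gamma\tau^\gamma
\]
is an automorphism of $\mathbb H_\Gamma$ that fixes $\reals$. It fixes the leading term, and hence the sign, of every $z_i$. In particular, it maps each nonnegative square root taken by the tree to a nonnegative square root. So on the input $\phi(x)$, which also lies in the cube, the tree follows the same path, computes the values $\phi(z_i)$, and outputs $\phi(0)=0$. But $\phi(x_k)-c_k=-\eps_k<0$, so this output is wrong, a contradiction.

\medskip
Choose entries $y_1=z_{i_1},\dots,y_m=z_{i_m}$ with linearly independent valuations. Distinct monomials in $y=(y_1,\dots,y_m)$ have distinct valuations, so the $y_k$ are algebraically independent over $F$. The inputs $x_k$ are algebraically independent as well, and the field $K=F(z)$ is a finite extension of $F(x)$. Hence $K$ has transcendence degree $m$ over $F$, and it is a finite extension of $F(y)$.

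\medskip\noindent\emph{Step 2: $[K:F(y)]\ge[F(c):F]$.}
Choose polynomials $\mu_1,\dots,\mu_N\in F[X_1,\dots,X_m]$ whose values at $c$ form a basis of $F(c)$ over $F$. We claim that $\mu_1(x),\dots,\mu_N(x)$ are linearly independent over $F(y)$. Given a nontrivial relation, clear denominators and collect the monomials $y^\alpha$. This gives a nonempty sum $\sum_\alpha y^\alpha h_\alpha(x)=0$, where each $h_\alpha$ is a nontrivial $F$-linear combination of the $\mu_i$. Since $h_\alpha(c)\neq0$ and $x-c$ is infinitesimal, we have $\nu(h_\alpha(x))=0$. The summands therefore have distinct valuations, which is impossible.

\medskip\noindent\emph{Step 3: $[K:F(y)]\le2^t$.}
Introduce unknowns $Z_1,\dots,Z_{m+t}$. For the node that creates $z_i$, write the appropriate equation among
\[
Z_i=\text{constant},\qquad Z_i=Z_a\pm Z_b,\qquad Z_i=Z_aZ_b,\qquad Z_iZ_b=Z_a,\qquad Z_i^2=Z_a,
\]
where $a,b<i$. For a square root of zero, write $Z_i=0$ instead. The derivative of this equation with respect to $Z_i$ is then nonzero at $z$. Add the $m$ equations $Z_{i_k}=y_k$. The result is a square system over $F(y)$, with $z$ as a solution, and the product of its degrees is at most $2^t$.

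We claim that the Jacobian matrix is nonsingular at $z$. Let $\dot z\in K^{m+t}$ lie in its kernel. Since $x$ is a transcendence basis of $K$ over $F$ and the characteristic is zero, there is an $F$-derivation $\partial$ of $K$ with $\partial x_k=\dot z_k$ for all $k\in[m]$. Both $\dot z$ and $(\partial z_i)_i$ satisfy the linearizations of the $t$ node equations. These are triangular with nonzero diagonal, so $\dot z_i=\partial z_i$ for all $i$. The last $m$ equations give $\partial y_k=0$. Thus $\partial$ vanishes on $F(y)$, and hence on its algebraic extension $K$. So $\dot z=0$, as claimed.

The $[K:F(y)]$ embeddings of $K$ over $F(y)$ into an algebraic closure map $z$ to distinct nonsingular solutions of the system. By B\'ezout's inequality, the number of nonsingular solutions of a square system is at most the product of its degrees. This proves Step~3, and with Step~2, the lemma.
\end{proof}

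\subsection*{The Hard Instances}

Let $m=\lfloor(n-3)/4\rfloor\ge1$ and $\delta=1/(100m)$. Our instances have real parameters $\xi_j,\zeta_j$, for $j\in[m]$, and $\eta_i$, for $i\in[2m]$, subject to
\begin{equation}\label{eq:range}
|\xi_j|<\delta,\qquad|\zeta_j|<\delta,\qquad|\eta_i-2|<\delta .
\end{equation}
Let $B=(q_0,\dots,q_{3m+1})$, where $q_j=(\xi_j,0)$ and $q_{m+j}=(0,\zeta_j)$ for $j\in[m]$, and all the other points are at the origin. The sequence $A$ consists of the \emph{inner} points $p_i=(\eta_i,0)$, for $i\in[2m]$, with \emph{outer} points before and after them. For DTW we place one copy of $(-1,0)$ at each end. For GED, where $\rho=2$, we place $m+1$ copies of $(-3,0)$ at each end.

\begin{lemma}\label{lem:shifts}
For either problem, the distance between $A$ and $B$ is $\min_{0\le k\le m}S_k$, where
\[
S_k=N_0+\sum_{i=1}^{2m}\eta_i+\sum_{j\le k}\xi_j-\sum_{j>k}\xi_j+W_k,\qquad
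W_k=\sum_{j=1}^m\Bigl(\sqrt{\eta_{m+j-k}^2+\zeta_j^2}-\eta_{m+j-k}\Bigr),
\]
and $N_0$ is an integer that depends only on $m$ and on the problem.
\end{lemma}

\begin{proof}
First let $\xi_j=\zeta_j=0$ and $\eta_i=2$ for all $i,j$. For a coupling or matching, let $\Lambda$ be the number of its pairs plus the number of its pairs that contain an inner point. A coupling costs $\Lambda$, and $\Lambda\ge(3m+2)+2m$. A matching costs $2(|A|+|B|)-\Lambda$, and $\Lambda\le(3m+2)+2m$. In both cases, equality holds exactly when every point of $B$ and every inner point occurs in exactly one pair. This means that, for some $k\in\{0,\dots,m\}$, each $p_i$ is paired with $q_{k+i}$, and the remaining $m+2$ points of $B$ are paired with outer points. Call such a solution a \emph{$k$-shift}. Every $k$ occurs, and every other solution costs at least $1$ more than the shifts.

For general parameters satisfying~\eqref{eq:range}, each distance changes by less than $2\delta$. A solution has at most $5m+3$ pairs, so its cost changes by less than $1/2$. The optimum is therefore still a shift.

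In a $k$-shift, the points $q_j$ with $1\le j\le k$ are paired with outer points, and each contributes an integer plus $\xi_j$. The other points paired with outer points are at the origin. For $k<j\le m$, the point $q_j$ contributes $\eta_{j-k}-\xi_j$. For $j\in[m]$, the point $q_{m+j}$ contributes $(\eta_{m+j-k}^2+\zeta_j^2)^{1/2}$. Each remaining inner point $p_i$ is paired with the origin and contributes $\eta_i$. The number of pairs with outer points and the number of gaps do not depend on $k$. Summing gives $S_k$.
\end{proof}

We pad the sequences at the front so that each has exactly $n$ points. For DTW, we prefix both with copies of one distant rational point. Both have at most $n-1$ points, so each receives a copy. An optimal coupling then pairs the copies only with each other, and the distance is unchanged. For GED, we prefix $A$ and $B$ with copies of two rational points that are far from each other and from all the other points. These are never matched in an optimal matching, so only $N_0$ changes.

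\subsection*{Proof of Theorem~\ref{thm:lower}}

Take a tree for either problem, and let $F_0\subset\reals$ be the field generated by its finitely many constants. Since $F_0$ is countable, we can fix values of all the $\eta_i$ and $\zeta_j$ that satisfy~\eqref{eq:range} and are algebraically independent over $F_0$. Put $E=F_0(\eta,\zeta)$.

The sums $W_0,\dots,W_m$ contain $m(m+1)$ square roots, whose radicands $\eta_i^2+\zeta_j^2$ belong to distinct pairs $(i,j)$. As polynomials over the real field $F_0$, the radicands are irreducible and pairwise nonproportional. Hence no nonempty product of distinct radicands is a square in $E$. By Kummer theory, adjoining all these roots to $E$ gives a Galois extension $E'$ of degree $2^{m(m+1)}$, whose automorphisms change the signs of the roots independently.

Let $F$ be obtained from $E$ by adjoining the $m$ roots in $W_0$, so that $[E':F]=2^{m^2}$. Put $c_k=W_0-W_k$ for $k\in[m]$. A nontrivial automorphism of $E'$ over $F$ negates at least one root in some $W_k$ with $k\ge1$. All the roots are positive, so it changes $c_k$. By the Galois correspondence, $F(c)=E'$, and therefore
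\[
[F(c):F]=2^{m^2}.
\]

We now regard the $\xi_j$ as the only variables, and change coordinates by $x_k=2(\xi_1+\dots+\xi_k)$. By Lemma~\ref{lem:shifts}, we have $S_k-S_0=x_k-c_k$, and $S_0$ is an element of $F$ minus $x_m/2$. The point $x=c$ corresponds to $\xi_k=(W_{k-1}-W_k)/2$. Since $0\le W_k\le m\delta^2<\delta$, condition~\eqref{eq:range} holds throughout some open cube centered at $c$.

Given $x$ in this cube, compute the $\xi_j$, load the other coordinates as constants, run the given tree, and subtract $S_0$ from its output. This is a tree with constants in $F$, whose depth exceeds that of the given tree by $O(n)$, and it outputs $\min\{0,x_1-c_1,\dots,x_m-c_m\}$. By Lemma~\ref{lem:orthant}, the given tree has depth at least $m^2-O(n)=n^2/16-O(n)$. \qed

\medskip
The bound also applies to trees that output only an optimal coupling or matching, because its cost can be evaluated with $O(n)$ further operations.

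\end{document}
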